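\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\numberwithin{equation}{section}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\C{{\mathbb{C}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\m{{\mathfrak{m}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\title{On the projective dimension of deformations of Weyl arrangements of arbitrary width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
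Let $\Phi$ be an irreducible root system of rank $\ell$. Abe, Faenzi and Vall\`es conjectured that the logarithmic derivation module of the cone of $\A^{[-k,k+j]}_{\Phi^+}$ has projective dimension $\min(\ell,j)-1$, and Abe and Faenzi proved this for $j=2$ and $\Phi$ simply laced. We show that the conjectured value is a lower bound for all $\Phi$, $j\ge2$ and $k\ge-1$, and that it is the exact value whenever $j\ge\ell$. The main tool is a construction of logarithmic derivations by contour integrals attached to the affine Dynkin diagram.
\end{abstract}

\section{Introduction}

Let $V$ be a vector space of dimension $\ell$ over a field $\K$ of characteristic zero, and put $R=\K[V]$ and $S=R[z]$. For a finite set $\A$ of linear hyperplanes $H=\ker\alpha_H$ in $V\oplus\K$, we study the following graded $S$-module.

\begin{define}
The \textbf{logarithmic derivation module} $D(\A)$ consists of the $\theta\in\Der S$ such that $\alpha_H$ divides $\theta(\alpha_H)$ for every $H\in\A$.
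\end{define}

Let $\Phi\subset V^*$ be an irreducible reduced crystallographic root system of rank $\ell$, with positive roots $\Phi^+$ and Coxeter number $h$. The \textbf{deformation} $\A^{[a,b]}_{\Phi^+}$ of the Weyl arrangement is formed by the affine hyperplanes $\alpha=c$, for $\alpha\in\Phi^+$ and $c\in[a,b]\cap\Z$. Its \textbf{cone} $c\A^{[a,b]}_{\Phi^+}$ is formed by the corresponding hyperplanes $\alpha=cz$ together with $z=0$.

Yoshinaga \cite{Y} proved that $D(c\A_{\Phi^+}^{[-k,k+j]})$ is free for $j=0,1$. These are the extended Catalan and Shi arrangements. For larger $j$, the distance from freeness is predicted by part iii) of \cite[Conjecture 1]{AFV}.

\begin{conj}[\cite{AFV}]\label{conj}
For $k\ge0$ and $j\ge1$, we have $\pd_S D(c\A^{[-k,k+j]}_{\Phi^+})=\min(\ell,j)-1$.
\end{conj}

The paper \cite{AFV} deals with rank two and computes the resolutions in type $A_2$. In higher rank, Abe and Faenzi settled the first non-free case, by deleting hyperplanes from an extended Shi arrangement.

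\begin{theorem}[Theorem 1.4, \cite{AF}]\label{AF}
Conjecture \ref{conj} holds if $j=2$ and $\Phi$ is simply laced.
\end{theorem}

Our main result restricts neither $j$ nor the type of $\Phi$. It also allows $k=-1$, which gives the extended Linial arrangements.

\begin{theorem}\label{main}
Let $\Phi$ be any irreducible root system of rank $\ell$, and let $j\ge2$ and $k\ge-1$. Then
\[
\pd_S D(c\A^{[-k,k+j]}_{\Phi^+})\ge\min(\ell,j)-1.
\]
Equality holds if $j\ge\ell$. It also holds if $j=2$ and $\Phi$ is simply laced.
\end{theorem}

Thus one of the two inequalities in Conjecture \ref{conj} is always true, and for each root system the conjecture holds for all $k$ and all but finitely many $j$. We make no claim about the opposite inequality in the remaining cases with $j<\ell$. For $k\ge0$, the last sentence of Theorem \ref{main} is Theorem \ref{AF}, which we recover on the way.

The essential case is $j\ge\ell$. We exhibit a vector field on the hyperplane $z=0$ which extends to a logarithmic derivation near every non-zero point, but not globally. The local extensions come from our second result. Here $\partial_\xi$ denotes the coefficientwise derivative in the direction $\xi\in V$.

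\begin{theorem}\label{second}
Let $\Phi$ be simply laced, let $K\ge1$, and let $T\subset\Phi^+$ be a base of an irreducible root subsystem. There is a non-zero vector field $\eta_T$ on $V$ of degree $Kh-|T|$ with the following property. If $j=|T|+n+1\le K+1$, then every $\partial_{\xi_1}\cdots\partial_{\xi_n}\eta_T$ is the restriction to $z=0$ of an element of $D(c\A_{\Phi^+}^{[j-K,K]})$, given by an explicit contour integral.
\end{theorem}

In type $A$, integral formulas for the extended Catalan and Shi arrangements are due to Suyama and Yoshinaga \cite{SY}, after Bandlow and Musiker \cite{BM}. See \cite{Su} for bases in these free cases for general types. Our integrands are modelled on products of vertex operators \cite{FK} and on the shuffle products of Feigin and Odesskii \cite{FO}. The correspondence between iterated residues and Lie monomials is also classical, see \cite{FK,SV}.

In \S\ref{sec:back} we fix notation and collect some divisibility statements. In \S\ref{sec:int} we construct the integrals and prove Theorem \ref{second}. We treat the simply laced root systems and type $C$ in \S\ref{sec:ADE}, and the types $B$, $F_4$ and $G_2$ in \S\ref{sec:BFG}, where the proof of Theorem \ref{main} is completed.

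\section{Background and first results}\label{sec:back}

\subsection{Notation}

Our arrangements are defined over $\mathbb Q$, so we may take $\K=\C$. We use $K=k+j$ as a parameter instead of $k$. For $K\ge0$ and $0\le j\le K+1$, let
\[
M^j=M^j_\Phi:=\{\theta\in D(c\A_{\Phi^+}^{[j-K,K]})\mid\theta(z)=0\}.
\]
This is a complement to the free summand generated by the Euler derivation, so it has the same projective dimension as the whole module. Note that $M^{j-1}\subset M^j$. Derivations are graded by the degree of their coefficients.

We write $\bar\theta\in\Der R$ for the reduction of $\theta$ modulo $z$, and $\bar M^j$ for the image of $M^j$ in $\Der R$. Let $\m$ be the homogeneous maximal ideal of $R$.

\begin{lemma}\label{criterion}
We have $\pd_SM^j\le\ell-1$. Equality holds if there is $\phi\in\Der R$ such that $\phi\notin\bar M^j$ and $\m^N\phi\subset\bar M^j$ for some $N$.
\end{lemma}

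\begin{proof}
Since $z\theta\in M^j$ implies $\theta\in M^j$, we have $\bar M^j\simeq M^j/zM^j$ and $\pd_SM^j=\pd_R\bar M^j$. The $R$-module $\Der R/\bar M^j$ has projective dimension at most $\ell$, with equality if its depth is zero.
\end{proof}

A \textbf{parabolic subsystem} $\Psi$ is the intersection of $\Phi$ with a subspace. It is \textbf{standard} if it is spanned by simple roots. We have an orthogonal decomposition $V=V_\Psi\oplus\Psi^\perp$, and we write $\theta_\Psi$ for the component of $\theta$ in $V_\Psi$. We regard $\theta_\Psi$ as a polynomial in the coordinates on $\Psi^\perp$. If $\theta\in M^j$, its coefficients lie in $M^j_\Psi$.

\subsection{Terao's polynomial}

We use Terao's polynomial $B$ in the following form.

\begin{prop}[Proposition 4.41, \cite{OT}]\label{terao}
Let $\theta\in D(\A)$, let $H$ be a hyperplane, and let $X\subset H$ be a subspace of codimension two in $V\oplus\C$. If $X$ lies in $e+1$ hyperplanes of $\A\setminus\{H\}$, then $\theta(\alpha_H)|_H$ vanishes to order at least $e$ along $X$.
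\end{prop}

For $\alpha\in\Phi^+$ let $\Gamma_\alpha:=\{\gamma\in\Phi^+\mid\gamma+\alpha\in\Phi^+\}$. Any $e$ of the pairs $\{\gamma,\gamma+\alpha\}$ involve at least $e+1$ roots. Hence, for $\theta\in M^j$ and $c\in\Z$,
\begin{equation}\label{div}
\prod_{\gamma\in\Gamma_\alpha}\ \prod_{m,\,m+c\,\in[j-K,K]}(\gamma-mz)\quad\text{divides}\quad\theta(\alpha)\quad\text{on }\ \alpha=cz.
\end{equation}
For $c=j-1-K$, the integer $m$ runs from $1$ to $K$.

\begin{lemma}\label{typeA}
If $\Phi=A_\ell$, every non-zero homogeneous $\theta\in M^j$ has degree at least $K(\ell+1)-j+1$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, for all $K$ and $j$ at once. The case $\ell=1$ is clear. Let $\Psi$ be standard of type $A_{\ell-1}$, and let $t$ be a coordinate on $\Psi^\perp$.

If $\theta_\Psi=0$, then $\theta$ takes the same value on the $\ell$ roots of $\Phi^+\setminus\Psi$. So $\deg\theta\ge\ell(2K-j+1)$, which suffices because $j\le K+1$. Otherwise let $t^{K-i}\theta'$ be the leading term of $\theta_\Psi$. If $i\le0$, we apply the induction hypothesis to $\theta'\in M^j_\Psi$.

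Let $i\ge1$. For $\alpha\in\Psi^+$, the set $\Gamma_\alpha$ has an element outside $\Psi$. By \eqref{div}, $\theta'(\alpha)$ vanishes on $\alpha=cz$ as soon as $2K-j+1-|c|>K-i$, that is, for $|c|\le K+i-j$. If $i\le j$, this gives $\theta'\in M^{j-i}_\Psi$. If $i\ge j$, then $\theta'$ lies in the module $M^0_\Psi$ with parameter $K+i-j$. In both cases $\deg\theta'\ge K\ell+i-j+1$ by induction.
\end{proof}

\subsection{Coxeter multiarrangements}

For $\mu:\Phi^+\to\Z_{\ge0}$, let $D(\Phi,\mu)$ be the module of all $\eta\in\Der R$ such that $\alpha^{\mu(\alpha)}$ divides $\eta(\alpha)$ for each $\alpha\in\Phi^+$. From now on $K\ge1$. For $\B\subset\Phi^+$ we put $D_\B:=D(\Phi,\mu)$, where $\mu=2K-1$ on $\B$ and $\mu=2K$ elsewhere.

\begin{theorem}[\cite{AY}, \S4]\label{AY}
\begin{enumerate}[label=(\roman*)]
\item For $n\ge0$, the part of degree $nh+1$ of $D(\Phi,2n+1)$ is spanned by one element $E_n$, and the $\partial_\xi E_n$ with $\xi\in V$ generate $D(\Phi,2n)$.
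\item If the arrangement defined by $\B$ is free with exponents $(d_1,\ldots,d_\ell)$, then $D_\B$ is free with generators of degrees $Kh-d_1,\ldots,Kh-d_\ell$.
\end{enumerate}
\end{theorem}

For $\eta\in D_\B$ and $\alpha\in\B$, set
\[
r_\alpha(\eta):=\frac{\eta(\alpha)}{\alpha^{2K-1}}\Big|_{\alpha=0},\qquad
e(\B,\alpha):=1+\sum_X\max(0,|X\cap\B|-2).
\]
Here $X$ runs over the parabolic subsystems of rank two containing $\alpha$. For each $X$ choose a root $\gamma_X\in X\setminus\{\pm\alpha\}$.

\begin{lemma}\label{multi}
The polynomial $r_\alpha(\eta)$ is divisible by
\[
\prod_X\gamma_X^{\,K(|X^+|-2)-\max(0,|X\cap\B|-2)}.
\]
If $\deg\eta=Kh-e(\B,\alpha)$ and $r_\alpha(\eta)\ne0$, then the quotient is a constant, and $D_\B=D_{\B\setminus\{\alpha\}}+R\eta$.
\end{lemma}

\begin{proof}
There is nothing to check for reducible $X$. For irreducible $X$, Theorem \ref{AY} shows that the non-zero coefficients of $\eta_X$ have degree at least $K|X^+|-\max(1,|X\cap\B|-1)$. This gives the divisibility. Since $\sum_X(|X^+|-2)=h-2$ by \cite{OST}, the product has degree $Kh-e(\B,\alpha)-(2K-1)$. Finally, the kernel of $r_\alpha$ is $D_{\B\setminus\{\alpha\}}$.
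\end{proof}

\section{Logarithmic derivations from contour integrals}\label{sec:int}

Until \S\ref{sec:fold} we assume that $\Phi$ is simply laced, with $(\alpha,\alpha)=2$ for all roots.

\subsection{Serre relations}

Let $\vartheta$ be the highest root. Let $\alpha_0=\delta-\vartheta,\alpha_1,\ldots,\alpha_\ell$ be the affine simple roots, and write $\delta=\sum c_i\alpha_i$, so that $c_0=1$ and $\sum c_i=h$. The positive part $\hat{\mathfrak n}$ of the affine Lie algebra is generated by $e_0,\ldots,e_\ell$, subject to the Serre relations.

We call the elements of $\Phi^+\cup(\delta-\Phi^+)$ \textbf{small roots}. We view them as linear forms on $V$ by setting $\delta=0$. Distinct small roots give distinct forms. A small root of height $m$ is a sum of two small roots in exactly $m-1$ unordered ways. For $\alpha\in\Phi^+$ this follows from $2\htt\alpha=\sum_{\gamma>0}(\gamma,\alpha)$. It then follows for $\delta-\alpha$, because the decompositions of $\alpha$ and of $\delta-\alpha$ together correspond to the $h-2$ subsystems of type $A_2$ containing $\alpha$.

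Take a set $I$ with $c_i$ elements of \textbf{colour} $i$ for each $i$, totally ordered so that the colours are non-decreasing. Let $0\in I$ be the element of colour $0$. For $a\in I$ of colour $i$ we write $\alpha_a=\alpha_i$ and $e_a=e_i$. For $J\subset I$ put
\[
\alpha_J:=\sum_{a\in J}\alpha_a,\qquad q(J):=\tfrac12(\alpha_J,\alpha_J),\qquad
\Omega_J:=\prod_{a,b\in J,\ a<b}(y_a-y_b)^{(\alpha_a,\alpha_b)}.
\]
The function $\Omega_J$ is homogeneous of degree $q(J)-|J|$. We have $q(J)\ge1$, except that $q(\emptyset)=q(I)=0$. By the \textbf{order along $J$} of a function we mean its order along the subspace where all $y_a$ with $a\in J$ coincide.

A meromorphic germ $f$ at the origin, in variables $(y_a)_{a\in J}$, is \textbf{admissible} if:
\begin{enumerate}[label=(\alph*)]
\item it is symmetric in the variables of each colour;
\item its poles lie on hyperplanes $y_a=0$, or $y_a=y_b$ with $(\alpha_a,\alpha_b)<0$;
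\item its order along $\{a,a',b\}$ is at least $-1$ whenever $\alpha_a=\alpha_{a'}$ and $(\alpha_a,\alpha_b)=-1$.
\end{enumerate}
For an enumeration $a_1,\ldots,a_m$ of $J$, define
\[
\rho_f(e_{a_1}\cdots e_{a_m}):=\oint_{|y_{a_1}|>\cdots>|y_{a_m}|}f\prod_{a\in J}\frac{dy_a}{2\pi\sqrt{-1}},
\]
where the variables run over small circles centred at $0$. By (a), this is a linear form on the part of weight $\alpha_J$ of the free associative algebra on the $e_i$.

Suppose that a product contains the factor $X=[e_{b_1},[\ldots,[e_{b_{n-1}},e_{b_n}]]]$. Cauchy's theorem and induction on $n$ show that $\rho_f$ is then computed as follows. The variable $y_{b_n}$ runs over the circle prescribed by the position of $X$, while $y_{b_{n-1}},\ldots,y_{b_1}$ run over much smaller circles of increasing radii centred at $y_{b_n}$. We say that these variables form a \textbf{cluster} of shape $X$ with centre $y_{b_n}$. In the same way, the bracket of two such monomials is computed by letting the centre of the first cluster turn around the second cluster.

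\begin{lemma}\label{serre}
If $f$ is admissible, then $\rho_f$ vanishes on the two-sided ideal generated by the Serre relations.
\end{lemma}

\begin{proof}
If $(\alpha_a,\alpha_b)=0$, the integral over a cluster of shape $[e_a,e_b]$ vanishes by (b). For the shape $[e_a,[e_{a'},e_b]]$ with $a,a',b$ as in (c), multiply the radii of the two small circles by $\varepsilon$. The integral does not change, and it is $O(\varepsilon)$ by (c). So it vanishes. No other Serre relation occurs in weights at most $\delta$.
\end{proof}

\subsection{Construction of the derivations}

\begin{define}
A \textbf{tree} is a non-empty set $T$ of small roots whose sum $\beta_T$ is a small root, such that distinct elements have inner product $0$ or $-1$, and the pairs with inner product $-1$ are the edges of a tree on $T$.
\end{define}

Distinct subsets of a tree have distinct sums, since a common sum $v$ of two disjoint subsets satisfies $(v,v)\le0$. The sum of a non-empty subset is a root exactly when the subset is connected. Let $\B_T$ be the set of these roots. A base $T\subset\Phi^+$ of an irreducible subsystem is a tree. Deleting an edge of $T$ gives a decomposition of $\beta_T$ into two small roots.

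For a set $U$ of weights with sum $\alpha_J$, put
\[
\omega_{J,U}:=\sum\ \prod_{\beta\in U}\Omega_{L_\beta},
\]
the sum being over the partitions $J=\bigsqcup_{\beta\in U}L_\beta$ with $\alpha_{L_\beta}=\beta$.

Let $T\subset\Phi^+$ be a tree or the empty set, with $\beta_\emptyset=0$. Put $\hat T=T\cup\{\delta-\beta_T\}$. Let $\nu(T)=|T|+1$ for a tree and $\nu(\emptyset)=0$. Given $\xi_1,\ldots,\xi_n\in V$, we set $y_0=0$ and consider, for $x\in V$,
\begin{equation}\label{integrand}
f=\prod_{a\ne0}(1+zy_a)^{K-\alpha_a(x)/z}\cdot\Omega_I^K\,\omega_{I,\hat T}\cdot\prod_{i=1}^n\Big(-\sum_{a\ne0}\alpha_a(\xi_i)y_a\Big).
\end{equation}
In the first product, the Taylor coefficients of order $m$ are forms of degree $m$ in $(x,z)$. At $z=0$ this product becomes $\exp(-\sum\alpha_a(x)y_a)$.

Along a triple as in (c), $\Omega_I$ has order $0$ and each term of $\omega_{I,\hat T}$ has order $0$, $2$ or $-1$. So $f$ is admissible in the variables indexed by $I\setminus\{0\}$. These estimates also hold for $b=0$. Hence the proof of Lemma \ref{serre} shows that $\rho_f$ vanishes on the left ideal generated by the $e_i^{1+(\vartheta,\alpha_i)}$, for $1\le i\le\ell$.

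These elements and the Serre relations present the adjoint representation of the simple Lie algebra of type $\Phi$, as a module over the free algebra on $e_1,\ldots,e_\ell$ generated by the lowest root vector $e_{-\vartheta}$, see \cite[\S18.3, \S21.4]{H}. Therefore $\rho_f$ descends to the zero weight space, which is the Cartan subalgebra. The coroot $h_\alpha$ depends linearly on $\alpha$, so there is a unique derivation $\theta=\theta_{T;\xi_1,\ldots,\xi_n}$ of $S$ with
\[
\theta(\alpha)=\rho_f(h_\alpha)\quad(\alpha\in\Phi),\qquad\theta(z)=0.
\]
We have $\deg\Omega_I=-h$ and $\deg\omega_{I,\hat T}=\nu(T)-h$, and there are $h-1$ integrations. So $\deg\theta=Kh+1-\nu(T)-n$. Let $\theta_T$ be the derivation with $n=0$, and put $\eta_T:=\bar\theta_T$. Differentiation under the integral sign gives
\begin{equation}\label{derivative}
\bar\theta_{T;\xi_1,\ldots,\xi_n}=\partial_{\xi_1}\cdots\partial_{\xi_n}\eta_T.
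\end{equation}

For $\alpha\in\Phi^+$, write the root vector $e_\alpha$ as a nested bracket of the $e_i$, and write $e_{-\alpha}$ as a word in the $e_i$ applied to $e_{-\vartheta}$. Since $h_\alpha=[e_\alpha,e_{-\alpha}]$, we get, up to a non-zero constant,
\begin{equation}\label{two}
\theta(\alpha)=\Res_{\zeta=0}\oint\!\!\oint f.
\end{equation}
Here $J\subset I$ is a subset with $\alpha_J=\alpha$. The inner integrals are over a cluster with centre $\zeta$, formed by the variables of $J$, and a cluster with centre $y_0=0$, formed by those of $I\setminus J$. The shapes of both clusters are non-zero root vectors of $\hat{\mathfrak n}$.

\begin{prop}\label{tangent}
If $j=\nu(T)+n\le K+1$, then $\theta_{T;\xi_1,\ldots,\xi_n}\in M^j$.
\end{prop}

\begin{proof}
Set $z=1$ and assume that $\alpha(x)=c$ is an integer. In \eqref{two} put $u=1+\zeta$, and $1+y_a=uv_a$ for $a\in J$. Then the $v_a$ form a cluster with centre $1$. After the inner integrations we are left with a rational form $F(u)\,du/u$ whose poles lie in $\{0,1,\infty\}$, and $\theta(\alpha)$ is its residue at $1$.

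Write $f=\prod(1+y_a)^{K-\alpha_a(x)}\Omega_I^{K+1}g$, and let $m=|J|$. The powers of $1+y_a$ contribute $u^{Km-c}$ to $F$, the change of variables contributes $u^m$, and $\Omega_J^{K+1}$ contributes $u^{(K+1)(1-m)}$. The product of these is $u^{K+1-c}$. The factors of $\Omega_I^{K+1}$ joining $J$ to $I\setminus J$ are bounded at $u=0$. They are $O(u^{-2K-2})$ at infinity, because $(\alpha,\delta-\alpha)=-2$.

It remains to estimate $g$. If $\alpha_{J'}$ is a small root, then a term $\Omega_I^{-1}\prod\Omega_{L_\beta}$ of $\omega_{I,\hat T}/\Omega_I$ has order
\[
\sum_\beta q(J'\cap L_\beta)-1\ge0
\]
along $J'$. Taking $J'=J$ shows that $g$ is bounded at $u=0$. Each such term is translation invariant and homogeneous of degree $\nu(T)$. So taking $J'=I\setminus J$ shows that $g=O(u^{\nu(T)+n})$ at infinity.

Thus $F=O(u^{K+1-c})$ at $0$ and $F=O(u^{j-K-1-c})$ at infinity. If $j-K\le c\le K$, the form has no pole at these two points, and its residue at $1$ is zero.
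\end{proof}

\subsection{Leading terms}

We now show that $\eta_T$ is not zero. Let $U$ be any tree, and choose $J$ with $\alpha_J=\beta_U$. For $x$ in the hyperplane $\beta_U=0$, the function
\[
f_U=\exp\Big(-\sum_{a\in J}\alpha_a(x)y_a\Big)\,\Omega_J^K\,\omega_{J,U}
\]
is translation invariant. Let $b_U(x)$ be its integral over a cluster with fixed centre, whose shape is a non-zero root vector of $\hat{\mathfrak n}$.

\begin{lemma}\label{product}
On the hyperplane $\beta_U=0$, we have, up to a non-zero constant,
\[
b_U=\prod\gamma^{K-\epsilon(\gamma)}.
\]
The product is over the unordered decompositions $\beta_U=\gamma+\gamma'$ into small roots. Here $\epsilon(\gamma)=1$ if the decomposition comes from an edge of $U$, and $\epsilon(\gamma)=0$ otherwise.
\end{lemma}

\begin{proof}
We use induction on $m=|J|$, the case $m=1$ being trivial. Put $\chi=\frac1m\sum_{a\in J}y_a^{-1}$. Integrating first over the centre, we see that $b_U$ is the value of $\rho_{\chi f_U}$ on the shape of the cluster. The function $\chi f_U$ is admissible, and the root space of $\beta_U$ is a line. Fix a decomposition $\beta_U=\gamma+\gamma'$. By Lemma \ref{serre}, we may replace the shape by the bracket of root vectors for $\gamma$ and $\gamma'$. So, up to a non-zero constant,
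\[
b_U=\Res_{\zeta=0}e^{-\gamma(x)\zeta}F(\zeta).
\]
Here $\zeta$ is the difference of the centres of two clusters $J_1,J_2$ of weights $\gamma,\gamma'$, and $F$ is the Laurent polynomial obtained by integrating over them.

At $\zeta=\infty$, the factor $\Omega_J^K$ behaves like $\pm\zeta^{-K}\Omega_{J_1}^K\Omega_{J_2}^K$. If a block $L$ of a term of $\omega_{J,U}$ meets both clusters, then $\Omega_L$ contributes a further power of $\zeta$, with exponent
\begin{equation}\label{split}
q(L)-q(L\cap J_1)-q(L\cap J_2)\le-1.
\end{equation}
A term with no such block exists only if $\epsilon(\gamma)=1$. So $F=O(\zeta^{-K-1+\epsilon(\gamma)})$, and $\gamma^{K-\epsilon(\gamma)}$ divides $b_U$. The $m-1$ forms $\gamma$ are pairwise non-proportional on $\beta_U=0$, and $b_U$ is homogeneous of degree $K(m-1)-|U|+1$. This proves the formula up to a constant, possibly zero.

If $|U|\ge2$, choose a decomposition coming from an edge, and let $U_1,U_2$ be the two resulting trees. If $|U|=1$, choose any decomposition, and put $U_1=\{\gamma\}$ and $U_2=\{\gamma'\}$. In both cases, the leading term of $F$ at infinity shows that $b_U/\gamma^{K-\epsilon(\gamma)}$ restricts on $\gamma=\gamma'=0$ to a non-zero constant times $b_{U_1}b_{U_2}$.

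By induction, $b_{U_1}$ could vanish identically on this subspace only if $\gamma$ had a decomposition whose linear forms lie in the span of $\gamma$ and $\gamma'$. One of its two parts would then be $\beta_U$, which is impossible because $\htt\beta_U>\htt\gamma$. The same applies to $b_{U_2}$. Hence $b_U\ne0$.
\end{proof}

\begin{prop}\label{leading}
\begin{enumerate}[label=(\roman*)]
\item For every $\alpha\in\Phi^+$, $\alpha^{2K+1}$ divides $\eta_\emptyset(\alpha)$. On $\alpha=0$ the quotient is a non-zero constant times $b_{\{\alpha\}}b_{\{\delta-\alpha\}}$.
\item If $T\subset\Phi^+$ is a tree, then $\eta_T\in D_{\B_T}$.
\item Suppose moreover that $\hat T=T'\sqcup T''$, where $T'\subset T$ and $T''$ are trees, and let $\alpha=\beta_{T'}$. Then $r_\alpha(\eta_T)$ is a non-zero constant times $b_{T'}b_{T''}$.
\end{enumerate}
\end{prop}

\begin{proof}
At $z=0$, formula \eqref{two} reads $\eta_T(\alpha)=\Res_{\zeta=0}e^{-\alpha(x)\zeta}F(\zeta)$ with $F$ a Laurent polynomial. At infinity, $\Omega_I$ behaves like $\pm\zeta^{-2}\Omega_J\Omega_{I\setminus J}$. For $T=\emptyset$ we have $\omega_{I,\hat T}=\Omega_I$, and (i) follows.

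For a tree we have $F=O(\zeta^{-2K})$. By \eqref{split}, only the terms in which $J$ is a union of blocks contribute to the coefficient of $\zeta^{-2K}$. Since $0\notin J$, such terms exist only if $\alpha\in\B_T$. This proves (ii). In the situation of (iii), their sum is $\omega_{J,T'}\,\omega_{I\setminus J,T''}$.
\end{proof}

Part (iii) always applies to $T'=T$, so $\eta_T\ne0$. Together with \eqref{derivative} and Proposition \ref{tangent}, this proves Theorem \ref{second}. If $T$ is a path, then $\hat T$ is an affine diagram of type $A$, and (iii) applies to every $\alpha\in\B_T$.

\subsection{Folding and local extensions}\label{sec:fold}

Now let $\Phi$ be any type other than $G_2$. If $\Phi$ is $B_\ell$, $C_\ell$ or $F_4$, let $\tilde\Phi$ be $D_{\ell+1}$, $A_{2\ell-1}$ or $E_6$ respectively. Then $V$ is the fixed space of a diagram involution $\sigma$ of $\tilde\Phi$, and restriction to $V$ identifies $\Phi^+$ with the set of $\sigma$-orbits in $\tilde\Phi^+$. Distinct roots in an orbit are orthogonal, and the two Coxeter numbers agree. If $\Phi$ is simply laced, let $\tilde\Phi=\Phi$ and $\sigma=1$.

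We \textbf{fold} a derivation $\tilde\theta$ by the formula
\[
\theta(\tilde\alpha|_V)=\tfrac12\big(\tilde\theta(\tilde\alpha)+\tilde\theta(\sigma\tilde\alpha)\big)\big|_V.
\]
Folding maps $M^j_{\tilde\Phi}$ to $M^j_\Phi$, and it commutes with $\partial_\xi$ for $\xi\in V$. From now on, $T$ is empty or a tree in $\tilde\Phi^+$ such that restriction is injective on $\B_T$. We identify $\B_T$ with its image, and write $\eta_T$ for the folded vector field.

The linear factors in Proposition \ref{leading} are roots having inner product $\pm1$ with $\tilde\alpha$, so they stay non-zero on $V\cap\ker\tilde\alpha$. Hence parts (ii) and (iii) remain valid, with the non-zero restriction of $b_{T'}b_{T''}$. Part (i), applied to a $\sigma$-fixed root, shows that $\eta_\emptyset$ is a non-zero multiple of $E_K$.

\begin{define}
A set $\B\subset\Phi^+$ is \textbf{reachable} if it can be enumerated as $\gamma_1,\gamma_2,\ldots$ so that the following holds for each $\B_i=\{\gamma_1,\ldots,\gamma_i\}$. There is a tree $T$ with
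\[
\B_T\subset\B_i,\qquad r_{\gamma_i}(\eta_T)\ne0,\qquad|T|=e(\B_i,\gamma_i)\le\ell-1.
\]
\end{define}

\begin{prop}\label{local}
Let $\ell\le j\le K+1$, $\eta\in D_\B$ and $\xi\in V$. Assume that, for each non-zero $p\in V$, the set $\B(p)=\{\alpha\in\B\mid\alpha(p)=0\}$ is contained in a reachable set. Then $\m^N\partial_\xi^{j-\ell}\eta\subset\bar M^j$ for some $N$.
\end{prop}

\begin{proof}
Let $\B'$ be reachable. By Theorem \ref{AY}(i) and Lemma \ref{multi}, $D_{\B'}$ is generated by the first derivatives of $\eta_\emptyset$ and by vector fields $\eta_T$ with $\nu(T)\le\ell$. So Proposition \ref{tangent}, formula \eqref{derivative} and the Leibniz rule give
\[
\partial_\xi^nD_{\B'}\subset\bar M^j\qquad(0\le n\le j-\ell).
\]
Given $p\ne0$, let $Q$ be the product of the roots in $\B\setminus\B(p)$. Then $Q\eta\in D_{\B(p)}$. Applying the Leibniz rule to $\eta=Q^{-1}\cdot Q\eta$, we get $Q^{j-\ell+1}\partial_\xi^{j-\ell}\eta\in\bar M^j$. Since $Q(p)\ne0$, the Nullstellensatz completes the proof.
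\end{proof}

\begin{cor}\label{simple}
Let $T$ be a connected set of simple roots of $\tilde\Phi$ which restricts to a basis of $V^*$. Then Proposition \ref{local} applies to $\eta=\eta_T$ and $\B=\B_T$.
\end{cor}

\begin{proof}
Enumerate $\B(p)$ by non-decreasing height. An element $\gamma_i$ is the sum of a subtree $C$ of $T$. Three coplanar roots of $\B_T$ are the positive roots of a subsystem $A_2$ of $\tilde\Phi$. So $e(\B_i,\gamma_i)-1$ is the number of edges of $C$ whose deletion gives two roots vanishing at $p$.

Delete all these edges, and let $T'$ be the tree formed by the sums of the resulting components. Each element of $T'$ is $\gamma_i$ minus some of the roots just mentioned, so it vanishes at $p$. Thus $\B_{T'}\subset\B_i$, and $|T'|\le\ell-1$ because $p\ne0$. Finally, $|T'|=e(\B_i,\gamma_i)$, and $r_{\gamma_i}(\eta_{T'})\ne0$ because $\gamma_i=\beta_{T'}$.
\end{proof}

\section{Simply laced root systems and type $C$}\label{sec:ADE}

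\begin{theorem}\label{ADEC}
Let $\Phi$ be simply laced or of type $C_\ell$, and let $2\le\ell\le j\le K+1$. Then $\pd_SM^j=\ell-1$.
\end{theorem}

\begin{proof}
Let $T$ be the set of all simple roots if $\Phi$ is simply laced, and the first $\ell$ simple roots of $A_{2\ell-1}$ if $\Phi=C_\ell$. There is a leaf $\alpha_*$ of $T$ such that $T'=T\setminus\{\alpha_*\}$ spans a standard subsystem $\Psi\subset\Phi$ of type $A_{\ell-1}$. In type $C_\ell$ we take for $\alpha_*$ the long simple root. Let $t$ be a coordinate on $\Psi^\perp$, and put $d=K(h-\ell)$.

We apply Proposition \ref{leading}(iii) with $T''=\{\alpha_*,\delta-\beta_T\}$ and $\beta=\beta_{T'}$. The factor $b_{T'}$ does not involve $t$. The root $\delta-\beta$ has $h-\ell$ decompositions. Their linear forms all involve $t$, since $\beta$ is the highest root of $\Psi$, and exactly one of them comes from an edge of $T''$. By Lemma \ref{product}, $r_\beta(\eta_T)$ has degree exactly $d-1$ in $t$.

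So if $\eta'$ is the coefficient of $t^{d-1}$ in $(\eta_T)_\Psi$, then $\eta'(\beta)$ vanishes to order exactly $2K-1$ along $\beta=0$. Choose $\xi\in V_\Psi$ with $\beta(\xi)\ne0$, and put
\[
\phi=\partial_\xi^{j-\ell}\eta_T.
\]
Then $\deg\phi=Kh-j$. Since $j-\ell\le2K-1$, the coefficient of $t^{d-1}$ in $\phi_\Psi$ is not zero. By Corollary \ref{simple} and Lemma \ref{criterion}, it suffices to show that $\phi\notin\bar M^j$.

Let $\theta\in M^j$ have degree $Kh-j$, and write $\theta_\Psi=\sum t^i\theta_i$. For $i\ge d$, the element $\theta_i\in M^j_\Psi$ has degree at most $K\ell-j$. So it vanishes by Lemma \ref{typeA}.

For $\alpha\in\Psi^+$, the set $\Gamma_\alpha\setminus\Psi$ has $h-\ell$ elements. In the simply laced case, there is one for each subsystem $A_2$ which contains $\alpha$ and is not contained in $\Psi$. In type $C_\ell$, for $\alpha=x_u-x_v$, they are the $x_v+x_w$ with $1\le w\le\ell$. By \eqref{div}, the restriction of $\theta(\alpha)$ to $\alpha=(j-1-K)z$ is divisible by a polynomial of degree $d$ in $t$. Hence it is zero, and every $\theta_i$ lies in $M_\Psi^{j-1}$.

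Now $\theta_{d-1}$ has degree $K\ell-(j-1)$, so Lemma \ref{typeA} gives $\theta_{d-1}=0$. Therefore $\bar\theta\ne\phi$.
\end{proof}

The derivations $\theta_{\{\alpha\}}$ also give the upper bound for $j=2$. We use the order of deletion of \cite{AF}.

\begin{prop}\label{two-case}
If $\Phi$ is simply laced and $K\ge1$, then $\pd_SM^2\le1$.
\end{prop}

\begin{proof}
By \cite{Y}, $M^1$ is free and generated in degree $Kh$. Delete the hyperplanes $H_\alpha:\alpha=(1-K)z$ in order of non-increasing height. This gives a chain of modules from $M^1$ to $M^2$, whose quotients embed in the rings $\C[H_\alpha]$ by $\theta\mapsto\theta(\alpha)|_{H_\alpha}$.

By Proposition \ref{terao}, the image for $\alpha$ lies in the ideal generated by
\[
z^{2K-1}\prod_{\gamma\in\Gamma_\alpha}\prod_{m=1}^K(\gamma-mz)\prod_{\{\gamma,\alpha-\gamma\}\subset\Phi^+}\ \prod_{m=1-K}^0(\gamma-mz),
\]
which has degree $Kh-1$. The $|\Phi^+|$ elements $\theta_{\{\alpha\}}\in M^2$ have degree $Kh-1$, and they are linearly independent by Proposition \ref{leading}. Counting dimensions in this degree, we see that each image is the whole principal ideal. So every quotient in the chain has projective dimension one.
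\end{proof}

\section{Root systems of types $B$, $F_4$ and $G_2$}\label{sec:BFG}

\subsection{Type $B$}

Here the positive roots are the $x_u$ and the $x_u\pm x_v$ with $u<v$. We remove the variables one at a time.

\begin{theorem}\label{B}
If $\Phi=B_\ell$ and $3\le\ell\le j\le K+1$, then $\pd_SM^j=\ell-1$.
\end{theorem}

\begin{proof}
Take $T=\{x_u-x_{u+1}\mid1\le u\le\ell\}$ in $D_{\ell+1}$, with $V=\{x_{\ell+1}=0\}$. Then $\B_T$ consists of the $x_u-x_v$ and the $x_u$. It is a braid arrangement, with exponents $(1,\ldots,\ell)$, and $\deg\eta_T=(2K-1)\ell$. By Corollary \ref{simple} and Lemma \ref{criterion}, it suffices to show that $\partial_{x_\ell}^{j-\ell}\eta_T\notin\bar M^j$.

Define vector fields $\eta_u$ in $x_u,\ldots,x_\ell$ as follows. Put $\eta_1=\eta_T$. Let $\eta_u'$ be obtained from $\eta_u$ by dropping the component along $\partial_{x_u}$, and let $\eta_{u+1}$ be the coefficient of $x_u^{2K-1}$ in $\eta_u'$. By Theorem \ref{AY}(ii), the non-zero coefficients of $\eta_u'$ have degree at least $(2K-1)(\ell-u)$. So $\eta'_u$ has degree at most $2K-1$ in $x_u$.

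Since $T$ is a path, $r_{x_\ell}(\eta_T)\ne0$. By Lemma \ref{multi}, it is a constant times $\prod_{u<\ell}x_u^{2K-1}$. Thus $\eta_\ell$ is a non-zero constant times $x_\ell^{2K-1}\partial_{x_\ell}$.

Put $\phi_u=\partial_{x_\ell}^{j-\ell}\eta_u$ and $j_u=j+1-u$. Let $M_u$ be defined like $M^j$, for the root system in $x_u,\ldots,x_\ell$, but with the larger interval $[j_u-K,K]$ for the roots involving $x_u$. Then $M_1=M^j$. We claim that
\[
\phi_u\in\bar M_u\ \Longrightarrow\ \phi_{u+1}\in\bar M_{u+1}\qquad(1\le u<\ell).
\]
This proves the theorem, because $\phi_\ell$ is non-zero of degree $2K-j_\ell$, while $M_\ell$ is generated in degree $2K-j_\ell+1$.

Let $\theta\in M_u$ lift $\phi_u$, and let $\theta'$ be obtained from $\theta$ by dropping the component along $\partial_{x_u}$. Let $\theta''$ be the remainder of $\theta'$ on division by
\[
P=\prod_{m=1}^K(x_u-x_{u+1}-mz)(x_u+x_{u+1}-(j_u-m)z),
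\]
which is monic of degree $2K$ in $x_u$. The coefficients of $\theta''$ lie in the module $M^j$ for the variables $x_{u+1},\ldots,x_\ell$. Since $\bar\theta'$ has degree less than $2K$ in $x_u$, we have $\bar\theta''=\bar\theta'$.

Let $\alpha$ be $x_{u+1}$ or $x_{u+1}\pm x_v$ with $v>u+1$, and let $j_{u+1}-K\le c<j-K$. In particular $c\le0$. On $\alpha=cz$, the factors of $P$ also define the hyperplanes
\[
x_u-x_{u+1}+\alpha=(m+c)z,\qquad x_u+x_{u+1}-\alpha=(j_u-m-c)z.
\]
The four integers $m$, $j_u-m$, $m+c$ and $j_u-m-c$ lie in $[j_u-K,K]$. If two factors of $P$ coincide on $\alpha=cz$, then $\alpha=x_{u+1}$, and three hyperplanes of the arrangement contain their zero set. By Proposition \ref{terao}, $P$ divides $\theta(\alpha)$ on $\alpha=cz$. So $\theta''(\alpha)$ vanishes there. Hence the coefficient of $x_u^{2K-1}$ in $\theta''$ lies in $M_{u+1}$, and it lifts $\phi_{u+1}$.
\end{proof}

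\subsection{Type $F_4$}

We use coordinates $t,x_1,x_2,x_3$. The short positive roots are $t\pm x_u$ and $x_u\pm x_v$ with $u<v$. The long ones are $2t$, $2x_u$ and $t\pm x_1\pm x_2\pm x_3$. The set $\B$ of short positive roots has type $D_4$, with exponents $(1,3,3,5)$. By Theorem \ref{AY}, the lowest degree part of $D_\B$ is spanned by one element $\eta$, of degree $12K-5$.

\begin{lemma}\label{F4local}
Proposition \ref{local} applies to $\eta$ and $\B$.
\end{lemma}

\begin{proof}
For $p\ne0$, the set $\B(p)$ either consists of mutually orthogonal roots or lies in a parabolic subsystem of type $C_3$. In the first case it is reachable by trees with one element.

In the second case, choose standard coordinates $w_1,w_2,w_3$ for this $C_3$. Its preimage in $E_6$ is a subsystem $A_5$. We index its coordinates by $1,2,3,\bar3,\bar2,\bar1$, so that they restrict to $w_1,w_2,w_3,-w_3,-w_2,-w_1$. Consider the sequence
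\[
2w_1,\quad w_1-w_2,\quad w_1+w_2,\quad w_1-w_3,\quad w_1+w_3,\quad w_2-w_3,\quad w_2+w_3.
\]
The numbers $e(\B_i,\gamma_i)$ are $1,1,2,1,2,3,3$. As trees we take the bases of the subsystems of type $A$ on the index sets
\[
\{1,\bar1\},\ \{1,2\},\ \{1,\bar1,2\},\ \{1,3\},\ \{1,\bar1,3\},\ \{1,\bar1,2,3\},\ \{1,\bar1,2,\bar3\}.
\]
These trees are paths, so $r_{\gamma_i}(\eta_T)\ne0$ in each case. Thus the seven roots form a reachable set containing $\B(p)$.
\end{proof}

\begin{theorem}\label{F4}
If $\Phi=F_4$ and $4\le j\le K+1$, then $\pd_SM^j=3$.
\end{theorem}

\begin{proof}
Let $\Psi$ be the subsystem $A_2$ formed by the $x_u-x_v$. Then $t$ and $s=x_1+x_2+x_3$ are coordinates on $\Psi^\perp$. We write $\theta_{a,b}$ for the coefficient of $t^as^b$ in $\theta_\Psi$. Throughout the proof, $\alpha=x_u-x_v\in\Psi^+$, and $w$ is the third index.

The Weyl group preserves the line spanned by $\eta$ and is transitive on the short roots. Also $\eta\notin D(\Phi,2K)$, by its degree. So $r_\alpha(\eta)\ne0$, and Lemma \ref{multi} gives, up to a constant,
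\[
r_\alpha(\eta)=\big((x_u^2-x_w^2)(t^2-x_u^2)\big)^{K-1}\big(x_u(t^2-x_w^2)\big)^{2K}.
\]
It follows that $r_\alpha(\eta_{6K-2,3K-1})\ne0$. It also follows that $\eta_{6K,3K-3}\in D(\Psi,2K)$. This element has degree $3K-2$, so it is zero. Hence, for a suitable $\xi\in V_\Psi$, the vector field $\phi=\partial_\xi^{j-4}\eta$ satisfies
\begin{equation}\label{F4phi}
\phi_{6K,3K-3}=0,\qquad\phi_{6K-2,3K-1}\ne0.
\end{equation}
By Lemmas \ref{F4local} and \ref{criterion}, it suffices to show that $\phi\notin\bar M^j$. Suppose that $\phi=\bar\theta$, with $\theta\in M^j$ of degree $12K-j-1$. Put $c=j-1-K\le0$.

\medskip\noindent\emph{Step 1.}
By Lemma \ref{typeA}, $\theta_\Psi$ has degree at most $9K-2$ in $(t,s)$. The set $\Gamma_\alpha\setminus\Psi$ consists of the nine roots
\[
2x_v,\quad x_v+x_w,\quad x_u+x_v,\qquad t+x_v,\quad t-x_u,\quad t\pm x_w,\quad t\pm x_w-\alpha.
\]
So \eqref{div} forces $\theta(\alpha)=0$ on $\alpha=cz$. Therefore all $\theta_{a,b}$ lie in $M_\Psi^{j-1}$. By Lemma \ref{typeA} again, $\theta_\Psi$ has degree at most $9K-3$ in $(t,s)$. By \eqref{F4phi}, $\theta_{6K,3K-3}$ is $z$ times an element of $M_\Psi^{j-1}$ of degree $3K-j+1$, so it vanishes.

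Let $F$ be the restriction of $\theta(\alpha)$ to $\alpha=(c-1)z$. By \eqref{div},
\[
F=PG,\qquad P=\prod_{m=2}^K(2x_v-mz)(x_v+x_w-mz)(x_u+x_v-mz).
\]
Here $G$ has degree at most $6K$ in $(t,s)$. It has degree at most $6K-1$ in $t$, since $\theta_{6K,3K-3}=0$.

\medskip\noindent\emph{Step 2.}
Let $\gamma$ be $2x_v$ or $x_v+x_w$. On the subspace $\alpha=(c-1)z$, $\gamma=z$, the short root $\gamma+\alpha$ equals $cz$. There we have $F=\theta(\gamma+\alpha)$, and $P$ is not identically zero. Six roots of $\Gamma_{\gamma+\alpha}$ involve $t$. By \eqref{div}, the restriction of $G$ to this subspace is divisible by a polynomial of degree $6K$ in $t$, so it vanishes. Hence $(2x_v-z)(x_v+x_w-z)$ divides $G$, and $\deg_tG\le6K-2$.

\medskip\noindent\emph{Step 3.}
Put $\lambda=x_u+x_v-z$ and $\mu=2x_v-(2-c)z$. Since $2\le2-c\le K$, both define hyperplanes of the arrangement, and $\mu$ is a factor of $P$. Write $\theta(\lambda)=A\lambda$ and $\theta(\mu)=A'\mu$. We have
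\[
\alpha-(c-1)z=\lambda-\mu,\qquad2x_u-cz=2\lambda-\mu.
\]
So both $F$ and the restriction of $\theta(2x_u)$ to $2x_u=cz$ are given by $(A-A')\mu$. On $L=\{\lambda=\mu=0\}$, the polynomial $A-A'$ is therefore divisible by each of the following:
\begin{enumerate}[label=(\roman*)]
\item the product of the $4K$ forms $t-x_u\pm x_v\pm x_w-mz$ with $1\le m\le K$, by \eqref{div} for $2x_u$;
\item $\prod_{m=2}^K(t-x_u-mz)\prod_{m=1}^{K-1}(t-x_u-mz)$, by \eqref{div} for $\alpha$, since $t+x_v=t-x_u+z$ on $L$;
\item $(t-x_u-z)^2$, by Proposition \ref{terao} for $2x_u=cz$ and the three hyperplanes $t-x_u=z$, $t+x_u=(c+1)z$ and $2t=(c+2)z$.
\end{enumerate}
The least common multiple has degree $6K-1$ in $t$. On $L$ we have $A-A'=(P/\mu)G$, where $P/\mu$ is non-zero and independent of $t$. So $G$ vanishes on $L$. Thus $\lambda$ is a third linear factor of $G$ involving $s$ and not $t$, and $\deg_tG\le6K-3$.

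\medskip
We conclude that $\theta_{6K-2,3K-1}(\alpha)$ vanishes on $\alpha=(c-1)z$ for every $\alpha\in\Psi^+$. So $\theta_{6K-2,3K-1}\in M^{j-2}_\Psi$. Its degree is $3K-j+2$, so it is zero by Lemma \ref{typeA}. This contradicts \eqref{F4phi}.
\end{proof}

\subsection{Type $G_2$ and the end of the proof}

\begin{prop}\label{G2}
If $\Phi=G_2$ and $2\le j\le K+1$, then $\pd_SM^j=1$.
\end{prop}

\begin{proof}
Suppose that $M^j$ is free, and put $n=2K-j+1$. By Ziegler's restriction theorem \cite{Z}, $\bar M^j=D(\Phi,n)$. Let $\alpha$ and $\gamma$ be the short and the long simple root. By Theorem \ref{AY}(i), there is $\eta\in D(\Phi,n)$ of degree at most $3n$ such that $\alpha^{n+1}$ does not divide $\eta(\alpha)$. Indeed, we can take a derivative of $E_{n/2}$ if $n$ is even, and $E_{(n-1)/2}$ if $n$ is odd. If $\theta\in M^j$ is a homogeneous lift of $\eta$, then $\theta(\alpha)$ is not zero on $H:\alpha=(j-1-K)z$.

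We apply Proposition \ref{terao} to $H$, with $k=K-j$. The subspace $H\cap\{z=0\}$ contributes $n$ zeros. For $0\le i\le3$, the hyperplanes of $\gamma+i\alpha$ meet $H$ where $\gamma/z$ is an integer in $[-k,K]+i(k+1)$. The union of these four intervals is $[-k,K+3k+3]$, so they contribute $3K$ zeros. The hyperplanes of $2\gamma+3\alpha$ meet $H$ where $2\gamma/z$ is an integer in $[2k+3,K+3k+3]$. The even values contribute $K-\lfloor j/2\rfloor$ further zeros. Hence
\[
3n\ge n+4K-\lfloor j/2\rfloor.
\]
This says that $2j-\lfloor j/2\rfloor\le2$, which is false for $j\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $K=k+j$, so that $2\le j\le K+1$. The case $\ell=1$ is trivial. For $j\ge\ell\ge2$, Theorems \ref{ADEC}, \ref{B} and \ref{F4} and Proposition \ref{G2} give $\pd_SM^j=\ell-1$.

Let $j<\ell$. Choose an irreducible standard subsystem $\Psi$ of rank $j$, and let $\mathfrak p\subset S$ be the prime ideal generated by $\Psi$ and $z$. Then $M^j_{\mathfrak p}$ is the direct sum of $M^j_\Psi\otimes S_{\mathfrak p}$ and a free module. By the case just proved, it has projective dimension $j-1$. So $\pd_SM^j\ge j-1$. The last assertion follows from Proposition \ref{two-case}.
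\end{proof}

\end{document}
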